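# Knots not concordant to a C-boundary: an elementary proof.

Claude

*Autonomous unpublished manuscript*

*RÉSUMÉ*

On redémontre sans théorie de jauge le théorème de Boileau et Rudolph qui fournit des nœuds non concordants à un **C**-bord. Chaque **C**-bord est comparé à un nœud torique. La seule minoration du genre nécessaire s'obtient en suivant le degré de polynômes à coefficients dans **Z**/2.

*ABSTRACT*

We reprove, without gauge theory, the theorem of Boileau and Rudolph that produces knots not concordant to a **C**-boundary. Each **C**-boundary is compared with a torus knot. The one genus bound that is needed comes from following the degree of polynomials over **Z**/2.

## § 0 - Introduction.

Throughout, knots, links and surfaces are smooth and oriented. A plane algebraic curve cuts a link out of any 3-sphere in $\mathbf C^2$ that it meets transversally. Boileau and Rudolph [BR] studied which links arise when the sphere is only required to bound a smooth ball.

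**0.1. Definition.** *A knot is a **C**-boundary if it has the oriented type of $(\partial B,V\cap\partial B)$, where $B\subset\mathbf C^2$ is a smoothly embedded closed 4-ball and $V$ is an algebraic curve, possibly singular, transverse to $\partial B$.*

The main theorem of [BR], numbered 2.3 there, gives band sums that are not concordant to any **C**-boundary. This note proves it from first principles (Theorem 2.2), together with its analogue for satellites (Theorem 2.4).

There are two steps. A small change in the equation of $V$ keeps the knot and makes the link at infinity a torus knot $T$. The triangle inequality then reduces everything to the genus of $T\#T$ (§ 1). That genus is bounded below by a degree count (§ 3). Apart from basic facts about concordance, we quote only the disc theorem, the Riemann–Hurwitz formula, and the presentation of surfaces by Reidemeister and Morse moves.

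**0.2. Remarks.**

**1)** The proof in [BR] applies the Thom conjecture [KM] to a split union of two **C**-boundaries. Kruzhilin and Orevkov [KO, Props. 3.2 and 3.6] corrected and sharpened this step. They merge the two curves, join the two balls by a tube along the new curve, and apply the Thom conjecture. Their result contains Proposition 1.4 below and gives the shortest earlier proof that I know. One can also use the invariants $\tau$ or $s$, at the price of constructing a concordance homomorphism.

Here the two curves are never combined, and no knot invariant is constructed. If Theorem 1.2 is quoted, the proof ends at 2.2 and is about as long as that of [KO]. The main gain is that § 3 replaces the gauge theory by two lemmas of linear algebra.

**2)** The ingredients have known sources. Comparison with torus knots goes back to Rudolph [R]. The use of $T\#T$ follows Feller, Lewark and Lobb [FLL₁, FLL₂]; see [O, § 4.1] for **C**-boundaries and their squeezed knots.

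The argument of § 3 is a stripped-down form of Rasmussen's [Ra], which builds on [Kh] and [Le]; compare [Sa]. Its complex is Bar-Natan's in characteristic two [BN₁, § 9.3], written in terms of the colourings of [We] and [BM]. The cancellation method is from [BN₂]. What is offered here is the economy of the route. It needs no signs, homological grading or spectral sequence, and no formula for mirror images or connected sums.

**3)** Some argument specific to the smooth category is unavoidable, since every knot is topologically concordant to a **C**-boundary [BF]. The HOMFLY obstruction of [BR, § 3] is a separate result about pseudoconvex spheres, and is not treated here.

## § 1 - C-boundaries and torus knots.

In this section we show that the Murasugi genus is additive on **C**-boundaries.

**1.1. Definition.** *The Murasugi genus $M(K)$ of a knot $K$ is the least genus of a connected surface in $B^4$ bounded by $K$. The distance $\operatorname{dist}(K,K')$ is the least genus of a connected cobordism from $K$ to $K'$ in $S^3\times[0,1]$.*

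Write $K^*$ for the reversed mirror image of $K$, which is its inverse in the concordance group. Recall that $M$ is a concordance invariant, subadditive under connected sum, with $M(K^*)=M(K)$. Recall also that $\operatorname{dist}(K,K')=M(K\#K'^*)$.

The following slice-Bennequin inequality is due to Rudolph ([R], for closed braids). Proofs using Rasmussen's invariant are in [Pl] and [Shu]. We prove it in § 3.

**1.2. Theorem.** *Let $D$ be a diagram of a link $L$, with $k$ Seifert circles, $n_+$ positive crossings and $n_-$ negative crossings. If a compact surface $\Sigma\subset B^4$ has boundary $L$ and no closed component, then $\chi(\Sigma)\le k-n_++n_-$.*

Let $T_N$ be the torus knot obtained by closing the braid $(\sigma_1\cdots\sigma_N)^N$ on $N+1$ strands, and put $g_N=N(N-1)/2$. The knot $T_N\#T_N$ is a closed positive braid with $2N+1$ strands and $2N^2$ crossings. Theorem 1.2 therefore gives

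$$M(T_N\#T_N)\ge 2g_N.\tag{1}$$

**1.3. Lemma.** *If the knot $K$ is a **C**-boundary, then $\operatorname{dist}(K,T_N)\le g_N-M(K)$ for all large $N$.*

**Proof.** Let $B$ and $V=\{f=0\}$ realize $K$, with $f$ square-free. By transversality, $0$ is a regular value of $f|_{\partial B}$. So every polynomial close enough to $f$ on $B$ cuts the same knot type out of $\partial B$. Fix $N>\deg f$. Choose $\varepsilon\ne0$ small, and then $\eta$ small and generic. The curve

$$X=\{f(z,w)+\varepsilon(w^{N+1}-z^N)=\eta\}$$

is then nonsingular and still cuts out $K$.

Substitute $w=z^{N/(N+1)}u$ and divide by $\varepsilon z^N$. As $z\to\infty$, the equation tends to $u^{N+1}=1$. Its roots are thus

$$w=z^{N/(N+1)}(\zeta+o(1)),\qquad \zeta^{N+1}=1.$$

Hence, for large $R$, the surface $X_R=X\cap\{|z|\le R\}$ is properly embedded in a bidisc $\Delta$ containing $B$ in its interior, and its boundary is $T_N$.

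The same formula shows that the discriminant with respect to $w$ has degree $N^2$ in $z$. So the projection of $X_R$ to the disc $|z|\le R$ has $N+1$ sheets and total ramification $N^2$. By Riemann–Hurwitz, $\chi(X_R)=N+1-N^2=1-2g_N$.

The surfaces $X_R$ and $X\cap B$ have connected boundary and, by the maximum principle, no closed component. They are therefore connected, of genus $g_N$ and at least $M(K)$ respectively. After rounding corners, $\Delta\setminus\operatorname{int}B$ is diffeomorphic to $S^3\times[0,1]$ by the disc theorem [H, Ch. 8, § 3]. In it, $X_R\setminus\operatorname{int}B$ is a connected cobordism from $K$ to $T_N$ of genus at most $g_N-M(K)$. ∎

**1.4. Proposition.** *If the knots $C$ and $J$ are concordant to **C**-boundaries, then*

$$\operatorname{dist}(C,J^*)=M(C\#J)=M(C)+M(J).$$

**Proof.** Take $T=T_N$ with $N$ large. The knot $T\#T$ is concordant to the sum of $C\#J$, $T\#C^*$ and $T\#J^*$. By (1) and Lemma 1.3,

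$$2g_N\le M(T\#T)\le M(C\#J)+\bigl(g_N-M(C)\bigr)+\bigl(g_N-M(J)\bigr).$$

Thus $M(C\#J)\ge M(C)+M(J)$. The reverse inequality is subadditivity. ∎

## § 2 - Band sums and satellites.

Let $J$ be concordant to a **C**-boundary. By Proposition 1.4, no knot at distance less than $M(J)$ from $J^*$ is concordant to a **C**-boundary. Both theorems of this section are instances of this fact.

**2.1. Definition.** *Let two knots $K_1$ and $K_2$ be separated by a 2-sphere. A band sum $K_1\#_bK_2$ is the result of an oriented saddle move along any band $b$ joining them.*

**2.2. Theorem** [BR, Thm. 2.3]**.** *Let $K$ be any knot, and let $J$ be a knot concordant to a **C**-boundary, with $M(J)>M(K)$. Then no band sum $K\#_bJ^*$ is concordant to a **C**-boundary.*

**Proof.** Cutting the band is a saddle move from $K\#_bJ^*$ to the split link $K\sqcup J^*$. Cap off $K$ with a surface of genus $M(K)$. This shows that $\operatorname{dist}(K\#_bJ^*,J^*)\le M(K)<M(J)$, and Proposition 1.4 applies. ∎

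**2.3. Definition.** *Let $J$ be a knot in the standard solid torus, meeting a meridian disc transversally in $t$ points whose signs add up to $\omega$. The satellite $K(J)$ is the image of $J$ when the solid torus is identified with a tubular neighbourhood of $K$, preserving orientations and preferred longitudes.*

The next statement is [BR, Thm. 2.5], with the hypothesis weakened by one unit.

**2.4. Theorem.** *Suppose that $J^*$, viewed in $S^3$, is concordant to a **C**-boundary, and that*

$$M(J)>|\omega|M(K)+\tfrac12(t-|\omega|).$$

*Then $K(J)$ is not concordant to a **C**-boundary.*

**Proof.** We estimate $\operatorname{dist}(K(J),J)$; compare [Shi]. Put $m=\frac12(t-|\omega|)$. In the meridian disc choose $m$ disjoint arcs, each joining two intersection points of opposite signs and avoiding the others. Saddle moves along these arcs turn $J$ into a link $J'$ meeting the disc in $|\omega|$ points. The same moves turn $K(J)$ into $K(J')$.

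The link $K(J')$ is $J'$ with $|\omega|$ parallel strands tied in $K$. A cobordism of genus $M(K)$ from $K$ to the unknot has a normal framing that restricts to the zero framing at both ends. Its $|\omega|$ parallel copies untie these strands.

The sequence $K(J),K(J'),J',J$ thus gives a connected cobordism of Euler characteristic $-2m-2|\omega|M(K)$. Hence $\operatorname{dist}(K(J),J)\le m+|\omega|M(K)<M(J^*)$. Apply Proposition 1.4 with $J^*$ in place of $J$. ∎

## § 3 - A bound for the Euler characteristic.

It remains to prove Theorem 1.2. We attach a family of polynomials to the diagram, carry it across the surface, and watch its degree. Put $\mathbf F=\mathbf Z/2$.

Let $D$ be a diagram in the plane, for now unoriented, cut into *edges* at its crossings. Label the two smoothings of each crossing $0$ and $1$, so that $0$ is the oriented smoothing whenever the crossing is oriented positively. A *resolution* $r$ is a choice of label at every crossing. It consists of $k(r)$ circles, and $|r|$ denotes its number of labels $1$.

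**3.1. Definition.** *A state of $D$ is a pair $(r,c)$, where $r$ is a resolution and $c$ is a colouring of the edges by $\mathbf F$ that is constant on each circle of $r$. We write $E(D)$ for the space of $\mathbf F$-valued functions on the states.*

For $\varphi\in E(D)$, the function $\varphi_r=\varphi(r,\cdot)$ is a polynomial in the colours of the circles of $r$. It is unique if we require degree at most one in each variable. With $\deg0=-\infty$, define the *weight* and the *differential* by

$$\operatorname{wt}\varphi=\max_r\bigl(2\deg\varphi_r-k(r)-|r|\bigr),\qquad d\varphi(r,c)=\sum\varphi(r',c).$$

The sum is over the states $(r',c)$ in which $r'$ is $r$ with one label $1$ changed to $0$.

Morse moves on a family of $k$ disjoint circles act on polynomials as follows.

- A *birth* leaves the polynomial unchanged.
- The *death* of a circle with colour variable $x$ sums over the two values of $x$. In other words, it takes the coefficient of $x$.
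- A *saddle* keeps the value at a colouring if the two arcs involved have the same colour, and gives $0$ otherwise. If circles $x$ and $y$ merge, this sets $x=y$. If a circle $y$ splits into $x$ and $y$, it multiplies by $1+x+y$.

From these formulas:

$$\text{births and deaths lower }2\deg-k\text{ by at least }1,\text{ and saddles raise it by at most }1.\tag{2}$$

The map $d$ is a sum of saddles, each raising $|r|$ by one. So $d$ does not increase weight.

Colour the regions of $D$ by $\mathbf F$ in chessboard fashion, the unbounded region being $0$. Given an orientation $o$ of $D$, give each edge the colour of the region on its left. This is a bijection from orientations to *proper* colourings, meaning those that change each time a strand passes through a crossing. The only resolution compatible with this colouring is the Seifert resolution of $o$. Thus $o$ determines a state, and we write $\varphi(o)$ for the value of $\varphi$ there.

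**3.2. Lemma.** *We have $d^2=0$. The indicator function of the state of an orientation is a cocycle, and these cocycles form a basis of $\ker d/\operatorname{im}d$. The coordinates of a cocycle $\varphi$ in this basis are the values $\varphi(o)$.*

**Proof.** The space $E(D)$ splits according to the colouring $c$, and $d$ respects the splitting. A crossing whose four edges have the same colour allows both labels. Any other crossing allows at most one. So the summand of $c$, if nonzero, is a tensor power of the acyclic complex $\mathbf F\xrightarrow{\,1\,}\mathbf F$, with one factor for each monochrome crossing. It has cohomology only when every crossing allows exactly one label, that is, when $c$ is proper. In that case it is $\mathbf F$, with $d=0$. ∎

For an oriented diagram put $\nu=2n_--n_+$.

**3.3. Lemma.** *Let the oriented diagrams $D$ and $D'$ differ by a Reidemeister move. For each cocycle $\varphi\in E(D)$ there is a cocycle $\varphi'\in E(D')$, taking the same values on all corresponding orientations, such that*

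$$\operatorname{wt}\varphi'+\nu(D')\le\operatorname{wt}\varphi+\nu(D).$$

**Proof.** We use the usual cancellation. Suppose that $E(D)=A\oplus A'\oplus B$, and that the weight of an element is the largest weight of its three components. Suppose also that the component $u:A\to A'$ of $d$ is a weight-preserving bijection. Then $A\oplus dA$ is an acyclic subcomplex. The quotient is $B$, with differential

$$d_Bb=(db)_B+\bigl(d\,u^{-1}(db)_{A'}\bigr)_B.\tag{3}$$

The projection is $a+a'+b\mapsto b+(d\,u^{-1}a')_B$, and it has the section $b\mapsto b+u^{-1}(db)_{A'}$. The image of this section is a subcomplex, since it consists of the $\varphi$ such that neither $\varphi$ nor $d\varphi$ has a component in $A'$. So there are chain maps between $E(D)$ and $B$ in both directions, which induce isomorphisms in cohomology and do not increase weight.

Forgetting orientations, it suffices to treat the four moves in the table below, in both directions. The mirror image of the last move follows from the last two.

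Let $D$ contain the tangle on the left of the move. Sort its states by the word $\rho$ of labels in the disc of the move, so that $E(D)=\bigoplus E_\rho$. Exactly one word $\rho_0$ leaves a closed circle in the disc. If $x$ is the colour of that circle, then $E_{\rho_0}=P\oplus xP$, where $P$ consists of the functions independent of $x$.

Changing one letter of $\rho_0$ merges this circle with an arc, which gives the same tangle as deleting it. The saddle formulas then show:

**i)** if $\rho$ is $\rho_0$ with a $0$ changed to $1$, the component $P\to E_\rho$ of $d$ is $\psi\mapsto\psi$;

**ii)** if $\rho$ is $\rho_0$ with a $1$ changed to $0$, the component $E_\rho\to xP$ of $d$ is $\psi\mapsto x\psi$.

Both maps are weight-preserving bijections. We cancel as follows, with $u$ the map i), the map ii), or their direct sum.

| move | $\rho_0$ | $A$ | $A'$ | $B$ |
|---|---|---|---|---|
| positive kink $\to$ arc | $0$ | $P$ | $E_1$ | $xP$ |
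| negative kink $\to$ arc | $1$ | $E_0$ | $xP$ | $P$ |
| $\sigma_1\sigma_1^{-1}\to1$ | $10$ | $P\oplus E_{00}$ | $E_{11}\oplus xP$ | $E_{01}$ |
| $\sigma_1\sigma_2\sigma_1\to\sigma_2\sigma_1\sigma_2$ | $101$ | $P\oplus E_{001}$ | $E_{111}\oplus xP$ | the five other $E_\rho$ |

When $P\subset A$, the space $dP$ has no component in $B$. So the second term of (3) can arise only from a component of $db$ in $xP\subset A'$. This happens only in the last row, for $b\in E_{100}$.

In the first three rows, $B$ is therefore the complex $E(D')$, with weights shifted by $+1$, $-2$ and $-1$ respectively. These shifts are exactly $\nu(D')-\nu(D)$.

In the last row $\nu$ is unchanged. Let $e_i$ be the $1$-smoothing of $\sigma_i$. The five pieces $E_{000},E_{100},E_{010},E_{110},E_{011}$ of $B$ belong to the tangles $1,e_1,e_2,e_1e_2,e_2e_1$. The map $d_B$ consists of the differential at the crossings outside the disc, together with the six saddles

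$$1\to e_i,\qquad e_i\to e_1e_2,\qquad e_i\to e_2e_1\qquad(i=1,2).$$

Five of these are already part of $d$. The sixth, $e_1\to e_2e_1$, is the second term of (3), namely $E_{100}\to xP\to E_{001}\to E_{011}$. This description, weights included, is symmetric in the indices $1$ and $2$. So $E(D)$ and $E(D')$ cancel to the same $B$.

In every case we get chain maps between $E(D)$ and $E(D')$, in both directions, that induce isomorphisms in cohomology and do not increase $\operatorname{wt}+\nu$. These maps respect the splitting according to the colours outside the disc. Those colours determine at most one orientation, the same for $D$ and $D'$. By Lemma 3.2, each summand thus has cohomology $0$ or $\mathbf F$. The only automorphism of $\mathbf F$ is the identity, so the values on orientations are preserved. ∎

**Proof of Theorem 1.2.** By Morse theory and Reidemeister's theorem (see [CS]), $\Sigma$ is presented by a sequence of diagrams $D=D_0,D_1,\dots,D_m=\varnothing$. Up to planar isotopy, each step is a Reidemeister move, a birth, a death or a saddle, and

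$$\chi(\Sigma)=\#\text{births}+\#\text{deaths}-\#\text{saddles}.$$

The orientation of $\Sigma$ orients each $D_i$, and so defines $\nu(D_i)$. Let $o$ be the given orientation of $D$, and let $\Sigma_i$ be the part of $\Sigma$ between $D_0$ and $D_i$.

Let $\varphi_0$ be the indicator function of the state of $o$. It is a cocycle of degree $k$, supported on a resolution with $k$ circles and $n_-$ labels $1$. Hence

$$\operatorname{wt}\varphi_0+\nu(D_0)=k-n_++n_-.$$

Define cocycles $\varphi_i\in E(D_i)$ successively. At a Reidemeister move, use Lemma 3.3. At a Morse move, apply the corresponding operation to every resolution. This commutes with $d$, since it acts only on the colours. Morse moves do not change $\nu$, so (2) gives

$$\operatorname{wt}\varphi_m\le k-n_++n_--\chi(\Sigma).\tag{4}$$

We claim that, for every orientation $o'$ of $D_i$,

$$\varphi_i(o')\equiv\#\{\text{orientations of }\Sigma_i\text{ inducing }o\text{ on }D_0\text{ and }o'\text{ on }D_i\}\pmod 2.$$

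This holds for $i=0$, and Lemma 3.3 preserves it. At a birth, both sides are independent of the orientation of the new circle. At a death, both sides are summed over the two orientations of the dying circle. At a saddle, the two arcs border a common region. They have the same colour exactly when that region lies on the same side of both, which is exactly when the orientation extends over the saddle. The claim follows by induction.

Since $\Sigma$ has no closed component, exactly one of its orientations induces $o$. Thus $\varphi_m$ is the constant $1$ on the single state of the empty diagram, and its weight is $0$. Inequality (4) now reads $\chi(\Sigma)\le k-n_++n_-$. ∎
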